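# An exact Kesten–Stigum criterion for arbitrary branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for mean convergence of the fundamental martingale of a discrete-time branching process with arbitrary types and environment. We assume no moments beyond the first, and no stationarity, recurrence or growth rate. The condition is the convergence of one series along a Markov chain, and the probability that it converges is exactly the fraction of the mean retained in the limit. This closes the gap in the general theorem of Biggins and Kyprianou. The proof rests on a new inequality that reverses the spine bound of Lyons, Pemantle and Peres. The same inequality decides when the first-moment bound on a survival probability has the right order.

## 1. Setting and previous work

Let $Z_n$ be a Galton–Watson process with offspring variable $L$ of mean $m$. Lyons, Pemantle and Peres [LPP] used size-biased trees to prove two $L\log L$ criteria.

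* **Theorem A** (Kesten–Stigum). For $1<m<\infty$, the limit of $Z_n/m^n$ has mean one and is positive on survival if $E[L\log^+L]<\infty$. Otherwise it vanishes.
* **Theorem B** (Heathcote–Seneta–Vere-Jones). For $0<m<1$, $\inf_n P(Z_n>0)/m^n>0$ if and only if $E[L\log^+L]<\infty$.

We work in the general setting of [BK]. Types lie in a measurable space $\mathcal X$. An individual of type $y$ has a finite or countable family of children, whose law depends measurably on $y$. The types of siblings may be dependent. Different individuals reproduce independently, given their types. Individuals $u$ carry Ulam–Harris labels, $|u|$ is the generation of $u$, and $X_u$ is its type. Under $P_x$ the root has type $x$.

Let $H:\mathcal X\to(0,\infty)$ be measurable, write $H_u=H(X_u)$, and assume
$$E_y\sum_{|u|=1}H_u=H(y)\qquad\text{for all }y.$$
These are the only standing assumptions. The process
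$$W_n=\sum_{|u|=n}H_u$$
is a nonnegative martingale, with limit $W$. One may also allow $H=0$, by deleting the individuals concerned.

A type may record the generation, a position, or a whole ancestral history. The setting therefore includes varying and quenched random environments, branching random walks and multiplicative cascades. Theorem A is the case $H_u=m^{-|u|}$.

Let $(\zeta_n)$ be the Markov chain started at $x$ with kernel
$$p(y,A)=\frac1{H(y)}E_y\sum_{|u|=1}H_u\mathbf 1\{X_u\in A\}.$$

**The best previous general result** is that of Biggins and Kyprianou [BK]; see also [At]. Put $R=W_1/W_0$ and $\beta(y)=E_y[R\,(1\wedge W_1)]$. They prove:

* $E_xW=H(x)$ if $\sum_n\beta(\zeta_n)<\infty$ a.s.
* $W=0$ a.s. if $\limsup H(\zeta_n)=\infty$ a.s., or if a.s. $\sum_nE_{\zeta_n}[R;W_1\ge t]=\infty$ for every $t$.

The second statement detects degeneracy caused by single large families, but not degeneracy caused by the accumulation of small ones. For instance, it never applies when $H$ and $R$ are bounded.

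**Exact criteria** are known for special classes, including:

* stationary random environments [T, LPP, GLP];
* homogeneous cascades and branching random walks [KP, Bi, L2, AI];
* percolation on trees (Fan, as described in [BJ]; see also [L1]);
* countably many types with a positive recurrent mean matrix, by André and Duchamps [AD];
* one type in an arbitrary varying environment, by Iyer [I] in 2026.

Recent sufficient conditions for general types appear in [BBC]. The null recurrent case is left open in [AD]. For cascades acting on an arbitrary measure, Barral and Jin [BJ] ask when their sufficient condition is also necessary.

## 2. New results

We first recall the size-biased law $\hat P_x$ of [LPP, L2, BK]. It carries a distinguished ray $\xi_0,\xi_1,\dots$ from the root, called the spine. A spine individual of type $y$ has its family law biased by $W_1/H(y)$. The next spine individual is chosen among its children with probability proportional to $H$. All other individuals reproduce as under $P$. The types $\zeta_n=X_{\xi_n}$ form the chain above.

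By induction on $n$, every nonnegative function $F$ of the first $n$ generations and of a vertex in generation $n$ satisfies
$$H(x)\,\hat E_xF(\xi_n)=E_x\sum_{|v|=n}H_vF(v).\tag{1}$$

Write $u\sim v$ for distinct siblings. Let $\mathcal G_n$ be generated by $\xi_0,\dots,\xi_n$ and the families of $\xi_0,\dots,\xi_{n-1}$. Put
$$D_k=\sum_{u\sim\xi_k}H_u,\qquad S_n=H_{\xi_n}+\sum_{k=1}^nD_k .$$
The subtrees off the spine evolve as under $P$, so
$$\hat E_x[W_n\mid\mathcal G_\infty]=S_n.\tag{2}$$

Finally, set
$$\Psi(t)=|t|\wedge t^2,\qquad \chi(y)=\frac{E_y\,\Psi\big(W_1-H(y)\big)}{H(y)}\in[0,2].$$

**Theorem 1 (general form of Theorem A).** For every $x$,
$$\boxed{\;E_xW=H(x)\,\hat P_x\Big(\sum_{n\ge0}\chi(\zeta_n)<\infty\Big).\;}$$
In particular, $W_n\to W$ in $L^1$ if and only if the series converges a.s., and $W=0$ a.s. if and only if it diverges a.s.

More precisely, under $\hat P_x$ the limits $W_\infty=\lim W_n$ and $S_\infty=\lim S_n$ exist in $[0,\infty]$, and almost surely
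$$\{W_\infty<\infty\}=\{S_\infty<\infty\}=\Big\{\sum_n\chi(\zeta_n)<\infty\Big\}.\tag{3}$$

The criterion involves only the kernel $p$ and the one-step laws of $W_1$.

The usual spine method bounds $W_n$ by $S_n$ through (2). Our main new tool is a bound in the opposite direction.

**Theorem 2 (reverse spine inequality).** For every $n$ and every nonincreasing $f:[0,\infty)\to[0,\infty)$,
$$\hat E_x\big[S_nf(W_n)\big]\le\hat E_x\int_0^{W_n}f(t)\,dt.\tag{4}$$
Consequently, for every concave nondecreasing $\phi:[0,\infty)\to[0,\infty)$,
$$(1-e^{-1})\,\hat E_x\phi(S_n)\le\frac{E_x[W_n\phi(W_n)]}{H(x)}\le\hat E_x\phi(S_n).\tag{5}$$

Thus the spine also decides boundedness in $L^p$ for $1<p\le2$, and in $L\log L$, with universal constants.

For the third result no harmonic function is given in advance. Fix $n$ and a measurable $A\subset\mathcal X$. Let $N$ count the individuals of generation $n$ with type in $A$, and suppose $0<E_xN<\infty$. For $|u|\le n$, let $H_u$ be the expected contribution to $N$ of the subtree rooted at $u$, given $X_u$. This is harmonic up to generation $n$, and $W_n=N$. Form the spine up to generation $n$, and write $S=S_n$.

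**Theorem 3 (general form of Theorem B).**
$$\hat E_x[1/S]\le\frac{P_x(N>0)}{E_xN}\le\sqrt{2\,\hat E_x[1/S]}.$$
The exponent $1/2$ is optimal. Along any sequence of processes and targets, $P(N>0)/EN\to0$ if and only if $S\to\infty$ in probability.

The lower bound is the usual Jensen bound; the upper bound is the new part. Related qualitative criteria for critical spatial branching go back to the backward trees of Kallenberg and Liemant; see [Wa].

**Comparison with [BK].** Let $\kappa=1\wedge H(y)$. Since $\chi(y)=E_y[|R-1|\wedge H(y)(R-1)^2]$,
$$\chi(y)\ge\kappa\,E_y\Psi(R-1).\tag{6}$$
Splitting at $R=1$ gives $\chi\le\beta+\kappa$, and splitting at $R=2$ gives $\beta\le4\chi+4\kappa$. Also $\beta\ge\kappa/4$, because $E_y[R;R\ge\frac12]\ge\frac12$. Hence $\chi\le5\beta$ always, and $\chi\asymp\beta$ whenever $\inf_yE_y\Psi(R-1)>0$. In that case Theorem 1 shows that the sufficient condition of [BK] is necessary. In general it is not, as a single line of descent with $H\equiv1$ shows.

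**Scope.** The assertion of Theorem A that $W>0$ on survival is false for general types [AD]. Corollary 6 proves the appropriate version for recurrent mean matrices. We do not address the critical limit law, Theorem C of [LPP].

From now on we usually omit the subscript $x$.

## 3. Proof of Theorem 2

The idea is to exchange the roles of the spine and one of its siblings. Fix $n$. For an individual $u$ with $1\le|u|\le n$, define
$$W^u=\sum_{|v|=n,\ v\succeq u}H_v,\qquad \Delta_u=\sum_{v\sim u}W^v,\qquad O_u=W_n-W^u,$$
where $v\succeq u$ means that $v$ equals or descends from $u$. Thus $O_u$ is the mass of generation $n$ outside the subtree of $u$. All these quantities are a.s. finite under both laws.

Fix a label $u$ and condition, under $P$, on everything except the strict descendants of $u$. This determines whether $u$ is present and, if so, it determines $H_u$, $\Delta_u$ and $O_u$. The conditional mean of $W^u$ is $H_u$. Summing over labels gives, for $1\le k\le n$,
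$$E\sum_{|u|=k}H_u\Delta_uf(O_u)=E\sum_{|u|=k}W^u\Delta_uf(O_u).\tag{7}$$
Therefore
$$\begin{aligned}
H(x)\,\hat E[D_kf(W_n)]
&=E\sum_{|v|=k}W^v\sum_{u\sim v}H_u\,f(W_n)&&\text{by (1)}\\
&=E\sum_{|u|=k}H_u\Delta_u\,f(W_n)&&\text{exchanging the sums}\\
&\le E\sum_{|u|=k}H_u\Delta_u\,f(O_u)&&\text{since }O_u\le W_n\\
&=H(x)\,\hat E\big[\Delta_{\xi_k}f(O_{\xi_k})\big]&&\text{by (7) and (1).}
\end{aligned}$$
Sum over $k$ and add the term involving $H_{\xi_n}$:
$$\hat E[S_nf(W_n)]\le\hat E\Big[\sum_{k=1}^n\Delta_{\xi_k}f(O_{\xi_k})+H_{\xi_n}f(W_n)\Big].$$
Along the spine,
$$O_{\xi_k}=\Delta_{\xi_1}+\dots+\Delta_{\xi_k},\qquad W_n=O_{\xi_n}+H_{\xi_n}.$$
So the last bracket is a right-endpoint Riemann sum for $\int_0^{W_n}f$. Since $f$ is nonincreasing, it is at most the integral. This proves (4).

By (1), the middle term of (5) equals $\hat E\phi(W_n)$. The upper bound then follows from (2) and Jensen's inequality.

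For the lower bound, write $\phi(w)=a+bw+\int(w\wedge t)\,\mu(dt)$ for $w>0$, with $a,b\ge0$ and $\mu$ a measure on $(0,\infty)$. By (2), the affine part has the same expectation at $S_n$ and at $W_n$. It remains to treat $\phi(w)=w\wedge t$, and replacing $H$ by $H/t$ reduces this to $t=1$.

Let $c=1-e^{-1}$ and $f(w)=1-e^{(w\wedge1)-1}$. Then $f$ is nonincreasing, $0\le f\le c$, and
$$\int_0^wf=(w\wedge1)-c+f(w).$$
Pointwise,
$$c\,(S_n\wedge1)\le S_nf(W_n)+c-f(W_n).$$
Taking expectations and applying (4) gives $c\,\hat E[S_n\wedge1]\le\hat E[W_n\wedge1]$. ∎

## 4. Proof of Theorem 1

By (1), the $\hat P$-law of the first $n$ generations has density $W_n/H(x)$ with respect to $P$. Hence $1/W_n$ is a nonnegative $\hat P$-supermartingale in the filtration of the tree, and $W_\infty$ exists. As in [LPP], the Lebesgue decomposition [D, Theorem 4.3.5] gives
$$EW=H(x)\,\hat P(W_\infty<\infty).$$
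It therefore suffices to prove that $S_\infty$ exists and that (3) holds. Write $\Sigma=\sum_n\chi(\zeta_n)$ and $V_n=1/(1+S_n)$.

In Steps 1 and 2 we condition on $\mathcal G_n$ and abbreviate
$$h=H(\zeta_n),\qquad s=1+S_n,\qquad a=s-h\ge1.$$
Let $\eta$ have the law of $W_1-h$ under $P_{\zeta_n}$, and let $\mathbb E$ denote expectation over $\eta$. Then $\eta\ge-h$, $\mathbb E\eta=0$ and $\mathbb E\Psi(\eta)=h\chi(\zeta_n)$. The increment $S_{n+1}-S_n$ is the total $H$-mass of the children of $\xi_n$, minus $h$. So for $g\ge0$,
$$\hat E[g(S_{n+1}-S_n)\mid\mathcal G_n]=\mathbb E[(1+\eta/h)\,g(\eta)].\tag{8}$$

**Step 1: $S_\infty$ exists, and $S_\infty<\infty$ implies $\Sigma<\infty$.** We use the identity
$$\frac{1+\eta/h}{s+\eta}=\frac1s+\frac{a\eta}{hs^2}-\frac{a\eta^2}{hs^2(s+\eta)}.$$
Here $1\le s+\eta\le s(1+|\eta|)$ and $\eta^2/(1+|\eta|)\ge\Psi(\eta)/2$. By (8),
$$\hat E[V_{n+1}\mid\mathcal G_n]\le V_n-\tfrac12V_n^3\chi(\zeta_n).\tag{9}$$
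Thus $V_n$ is a nonnegative supermartingale, so $S_\infty$ exists. Summing (9) gives $\hat E\sum_nV_n^3\chi(\zeta_n)\le2$. On $\{S_\infty<\infty\}$ we have $\inf_nV_n>0$, so $\Sigma<\infty$ a.s. there.

**Step 2: $\Sigma<\infty$ implies $S_\infty<\infty$.** We use the square-root device of Kakutani's theorem and of [KLS]. Put
$$Y_{n+1}=\sqrt{V_{n+1}/V_n}-1>-1,\qquad d_n=-\hat E[Y_{n+1}\mid\mathcal G_n].$$
Let $z=\eta/h\ge-1$ and $\theta=h/s$, so that $0<\theta<1$ and $\theta\le h$. We claim that
$$\frac{1+z}{\sqrt{1+\theta z}}\ge1+\Big(1-\frac\theta2\Big)z-\big(|z|\wedge\theta z^2\big).\tag{10}$$
If $\theta|z|\le1$, this follows from the convexity bound $(1+\theta z)^{-1/2}\ge1-\theta z/2$. Otherwise $z>1$, the left side is at least $1$, and the right side equals $1-\theta z/2$.

By (8), the left side of (10) has expectation $1-d_n$. Hence
$$d_n\le\mathbb E[|z|\wedge hz^2]=\chi(\zeta_n).$$
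Since $Y_{n+1}^2=V_{n+1}/V_n-1-2Y_{n+1}$, (9) gives
$$0\le\hat E[Y_{n+1}^2\mid\mathcal G_n]\le2d_n\le2\chi(\zeta_n).$$

We now use two standard facts. A nonnegative adapted series converges a.s. where the series of its conditional means converges. A square-integrable martingale converges a.s. where the sum of its conditional variances is finite.

So, a.s. on $\{\Sigma<\infty\}$, the series $\sum d_n$, $\sum Y_n^2$ and $\sum(Y_{n+1}+d_n)$ all converge. Then $\sum\log(1+Y_n)$ converges. Hence $\sqrt{V_n/V_0}=\prod_{k\le n}(1+Y_k)$ has a positive limit, which means $S_\infty<\infty$.

**Step 3: $S_\infty<\infty$ implies $W_\infty<\infty$.** This is the classical step. By (2) and the conditional Fatou lemma, $\hat E[W_\infty\mid\mathcal G_\infty]\le S_\infty$.

**Step 4: $W_\infty<\infty$ implies $S_\infty<\infty$.** Taking $f=\mathbf 1_{[0,t]}$ in (4) gives
$$\hat E[S_n;\,W_n\le t]\le t.$$
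By Fatou's lemma, $\hat E[S_\infty;\,W_\infty<t]\le t$. So $S_\infty<\infty$ a.s. on $\{W_\infty<t\}$, for every $t$. ∎

## 5. Proof of Theorem 3

Theorem 2 involves only the first $n$ generations, so it applies here. Under $\hat P$ we have $N\ge1$, and (1) gives
$$r:=P(N>0)/EN=\hat E[1/N].$$
The lower bound follows from (2) and Jensen's inequality. Taking $f(t)=1\wedge t^{-2}$ in (4) gives $\hat E[S/N^2]\le2$. By Cauchy–Schwarz,
$$r^2\le\hat E[1/S]\;\hat E[S/N^2]\le2\,\hat E[1/S].$$
Since $S\ge1$, the statement about sequences follows.

For optimality, let $N$ be the size of generation $2$ in the following process. The root has two children. The first has exactly one child. The second has $K$ children with probability $\sigma/K$, and none otherwise. Then $r=1/(1+\sigma)$ and
$$\hat E[1/S]=r^2+\frac{1-r}{K+1}\longrightarrow r^2\qquad(K\to\infty).$$
Since $\sigma>0$ is arbitrary, no larger exponent is possible. ∎

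## 6. Explicit criteria

### 6.1 Varying environments

Let individuals of generation $n$ have a finite nonzero mean kernel $Q_n(y,\cdot)$. Let $h_n>0$ satisfy $Q_nh_{n+1}=h_n$, and take $H_u=h_{|u|}(X_u)$. Put
$$\eta_u=\sum_{v\text{ child of }u}H_v-H_u.$$

**Corollary 4.** Suppose that for some $C$ and all $n,y,y'$,
$$\frac{Q_n(y,\cdot)}{Q_n(y,\mathcal X)}\le C\,\frac{Q_n(y',\cdot)}{Q_n(y',\mathcal X)}.$$
If $E_x\sum_u\Psi(\eta_u)<\infty$, then $E_xW=h_0(x)$. Otherwise $W=0$ a.s.

*Proof.* By (1), $E_x\sum_u\Psi(\eta_u)=h_0(x)\hat E\Sigma$. If this is finite, Theorem 1 applies directly.

The hypothesis implies that the spine kernels satisfy $p_n(y,\cdot)\ge C^{-2}p_n(y',\cdot)$. Integrating $y'$ against the law of $\zeta_n$ gives
$$\hat E[\chi(\zeta_{n+1})\mid\mathcal G_n]\ge C^{-2}\,\hat E\chi(\zeta_{n+1}).$$
Since $0\le\chi\le2$, Lévy's conditional Borel–Cantelli lemma shows that $\hat E\Sigma=\infty$ forces $\Sigma=\infty$ a.s. ∎

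With one type the hypothesis is automatic. Let individuals of generation $k-1$ have offspring variable $L_k$, with mean $m_k\in(0,\infty)$ and generating function $f_k$. Put $M_n=m_1\cdots m_n$. The criterion becomes
$$\sum_{k\ge1}E\Big[\,|L_k/m_k-1|\wedge\frac{(L_k/m_k-1)^2}{M_{k-1}}\Big]<\infty.$$
This is a one-series form of Iyer's theorem [I], which Corollary 4 extends to many types. In a constant environment with $m>1$ it reduces to $E[L\log^+L]<\infty$, because $\sum_{k\ge0}(t\wedge t^2m^{-k})\asymp t\log(1+t)$.

Theorem B extends to every varying environment as well. Kersting's classification [K] requires a second-moment regularity assumption; the following needs none.

**Corollary 5.** For one type in an arbitrary varying environment,
$$\inf_n\frac{P(Z_n>0)}{M_n}>0\iff\inf_n\ \prod_{k=1}^n\frac{f_k'(e^{-M_n/M_k})}{m_k}>0.$$

*Proof.* Apply Theorem 3 with $N=Z_n$. Then
$$S=1+\sum_{k\le n}(\hat L_k-1)M_n/M_k,$$
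where the $\hat L_k$ are independent and size-biased. The displayed product equals $\hat Ee^{-(S-1)}$. Both sequences are positive. Along any subsequence, each tends to zero exactly when $S\to\infty$ in probability. ∎

### 6.2 All recurrent mean matrices

Let $\mathcal X$ be countable, with irreducible mean matrix $Q$. Suppose that $Qh=\rho h$ with $h>0$ and $\rho>1$, and that the stochastic matrix $Q(y,z)h(z)/(\rho h(y))$ is recurrent. It may be null recurrent. Take $H_u=\rho^{-|u|}h(X_u)$ and start from type $o$. Let $T$ be the first return time of the spine to type $o$, and put
$$B=D_1+\dots+D_T,\qquad J(t)=\frac t{\hat E[T\wedge t]},\qquad J(0)=1.$$

**Corollary 6.** The following are equivalent:

1. Almost surely, $W>0$ exactly when infinitely many individuals have type $o$.
2. $EW=h(o)$.
3. $P(W>0)>0$.
4. $\hat E\,J(\log^+B)<\infty$.

*Proof.* Let $0=T_0<T_1<\cdots$ be the times at which the spine has type $o$. Evaluating $S_n$ along these times gives
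$$S_\infty=\sum_{j\ge0}\rho^{-T_j}B_{j+1},$$
where the pairs $(T_j-T_{j-1},B_j)$ are i.i.d. copies of $(T,B)$. Finiteness of this sum is a tail event.

We use the following case of [GM, Theorem 2.1]. For i.i.d. pairs $(\tau_j,B_j)$ with $\tau_j>0$ and $B_j\ge0$, the series $\sum_je^{-(\tau_1+\dots+\tau_j)}B_{j+1}$ converges a.s. if and only if
$$\int_{(1,\infty)}\frac{\log b}{E[\tau_1\wedge\log b]}\,P(B_1\in db)<\infty.$$
With $\tau_1=T\log\rho$, this and Theorem 1 show that statements 2, 3 and 4 are equivalent.

Let $\mathcal C$ be the set of non-root individuals of type $o$ whose only strict ancestor of type $o$ is the root. By (1),
$$E\sum_{u\in\mathcal C}\rho^{-|u|}=\hat P(T<\infty)=1,$$
so $E|\mathcal C|>1$. The individuals of type $o$ therefore form a supercritical Galton–Watson tree, possibly with infinite families. The probability $q$ that this tree is finite is the unique fixed point in $[0,1)$ of $s\mapsto Es^{|\mathcal C|}$. In particular, statement 1 implies statement 3.

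Now assume statement 2. Fatou's lemma gives
$$W\ge\sum_{u\in\mathcal C}\rho^{-|u|}W^{(u)},$$
where, given $\mathcal C$, the subtree limits $W^{(u)}$ are independent copies of $W$. Both sides have mean $h(o)$, so equality holds a.s. Hence $P(W=0)$ is a fixed point below $1$, and it equals $q$. Iterating the equality shows that $W=0$ when the embedded tree is finite. Statement 1 follows. ∎

**Example.** Let $\mathcal X=\mathbb Z^d$ and $o=0$. An individual at the origin has $L$ children, where $EL=2$. Every other individual has two children. Each child is displaced by an independent step of lazy simple random walk. Then $\rho=2$, $h\equiv1$, $W_n=Z_n/2^n$ and $|B-\hat L/2|\le1/2$.

The classical return-time tails are $\hat P(T>t)\asymp t^{-1/2}$ for $d=1$ and $\hat P(T>t)\asymp1/\log t$ for $d=2$. So $W$ is nondegenerate exactly when
$$E\big[L\sqrt{\log^+L}\,\big]<\infty\quad(d=1),\qquad E\big[L\log^+\log^+L\big]<\infty\quad(d=2).$$
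Here the sufficient condition (B) of [AD] reads $E[L\log^+L]<\infty$. It is therefore not necessary in the null recurrent case. This supplies the counterexample sought in [AD, §2].

### 6.3 Cascades acting on an arbitrary measure

Let $\nu$ be any Borel probability measure on $\{1,\dots,b\}^{\mathbb N}$, and write $[u]$ for the cylinder of a word $u$. Attach to the nonempty words i.i.d. copies of a nonconstant weight $\omega\ge0$ with $E\omega=1$. Let $\Pi_u$ be the product of the weights along $u$. The measures $\Pi_{t|n}\,\nu(dt)$ converge weakly a.s. to the Mandelbrot cascade measure $\nu_\infty$. Let $\hat\omega_1,\hat\omega_2,\dots$ be independent size-biased copies of $\omega$.

**Corollary 7.** The measure $E\nu_\infty$ is the restriction of $\nu$ to
$$G=\Big\{t:\ \sum_n\nu[t|n]\,\hat\omega_1\cdots\hat\omega_n<\infty\ \text{ a.s.}\Big\}.$$

Barral and Jin [BJ, Theorem 2.1] prove nondegeneracy when this series converges, and degeneracy when its terms are unbounded. In the remark after that theorem they ask when divergence of the series suffices. For nonconstant i.i.d. weights, Corollary 7 shows that it always does, including at the critical dimension.

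*Proof.* Give $u$ the type $(u,\Pi_u)$ and take $H_u=\Pi_u\nu[u]$. Under $\hat P$ the spine follows a point $t$ with law $\nu$. Its weights are i.i.d., size-biased and independent of $t$, while the other weights remain independent with their original law. Thus the series in the statement is $\sum_nH_{\xi_n}$.

Choose $\varepsilon\in(0,1)$ with $\delta=P(\omega\le1-\varepsilon)>0$. For every type, $R$ is a convex combination of $b$ independent weights, so $P(R\le1-\varepsilon)\ge\delta^b$. By (6),
$$\chi(\zeta_n)\ge\delta^b\varepsilon^2(1\wedge H_{\xi_n}).$$
Hence $\Sigma<\infty$ implies $\sum_nH_{\xi_n}<\infty$.

Conversely, given $t$ and the spine weights, $D_k$ has conditional mean at most $H_{\xi_{k-1}}$. By the conditional Fatou lemma, $\sum_nH_{\xi_n}<\infty$ implies $S_\infty<\infty$ a.s. So the events in (3) coincide a.s. with $\{\sum_nH_{\xi_n}<\infty\}$.

For fixed $t$, convergence of the series has probability $0$ or $1$ by Kolmogorov's zero–one law. Theorem 1 now shows that $E\nu_\infty$ has total mass $\nu(G)$. Applying this to $\nu$ conditioned on each cylinder of positive mass gives $E\nu_\infty[u]=\nu(G\cap[u])$. ∎
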